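\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\B}{\mathcal{B}}

\title{When does a biased graph come from a finite group?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A biased graph is a graph in which certain cycles are called balanced, in such a way that two balanced cycles in a theta subgraph force the third to be balanced. Labelling the edges of a graph with elements of a group gives a biased graph, but most biased complete graphs do not arise in this way. We show that for highly connected graphs there is essentially one obstruction to arising from a small group. For every $t\ge 3$ there exists $c$ such that every $2c$-connected biased graph either contains a subdivision of $K_t$ with no balanced cycle, or comes from a group of order at most $t!$ once at most $c$ vertices are deleted.

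We use this theorem to describe the highly connected members of every minor-closed class of frame matroids that omits a bicircular matroid. We also give a purely combinatorial condition under which a labelling by a group of prescribed order accounts for every cycle that is not Hamiltonian.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and need not be simple. We call a graph \emph{$k$-connected} if it is loopless, has more than $k$ vertices, and cannot be disconnected by deleting fewer than $k$ vertices. A \emph{$k$-theta} is a union of $k$ internally disjoint paths with the same two ends, and a \emph{theta} is a $3$-theta. A \emph{biased graph} is a pair $(G,\B)$ in which $\B$ is a set of cycles of the graph $G$, the \emph{balanced} cycles, such that no theta has exactly two of its cycles in $\B$. The \emph{bias} of a cycle records whether it is balanced. A subgraph is \emph{balanced} if all of its cycles are balanced, and \emph{contrabalanced} if none is.

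Zaslavsky \cite{Z1,Z2} introduced biased graphs as an abstraction of group-labelled graphs. For a group $\Gamma$, a \emph{$\Gamma$-labelling} $\phi$ of $G$ assigns an element of $\Gamma$ to each direction of each edge, with opposite directions receiving inverse elements. The label $\phi(W)$ of a walk is the product of the labels along it. The cycles with label $1$ form a set $\B_\phi$, and $(G,\B_\phi)$ is a biased graph. Biased graphs of this form are \emph{$\Gamma$-labellable}, and $\mathcal G_\Gamma$ denotes the class of all of them. For finite $\Gamma$, we write $\Gamma K_n$ for the member of $\mathcal G_\Gamma$ with $n$ vertices in which every two vertices are joined by one edge of each label.

DeVos, Funk and Pivotto \cite{DFP} asked when a biased graph comes from a group labelling. They showed that this happens exactly when no unbalanced cycle becomes contractible on filling each balanced cycle with a disc. They then constructed infinitely many minor-minimal biased graphs with no group labelling, on any fixed number $t\ge3$ of pairwise adjacent vertices. So high connectivity alone does not produce a group. In fact, almost no biased complete graph has a group labelling (Proposition \ref{count}).

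The combinatorial conditions that we know to produce a group are of two kinds. Some concern very small groups. Zaslavsky \cite{Zsigned} proved that a biased graph is $\mathbb Z_2$-labellable if and only if it has no contrabalanced theta, and Brettell, Campbell, Funk and Mayhew \cite{BCFM} recently found the three excluded minors for $\mathcal G_{\mathbb Z_3}$. Others require so many balanced cycles that a multiplication table can be read off, as in the work of Kahn and Kung \cite{KK} and Zaslavsky's theorem on biased expansions \cite{Zexp}. Our main result obtains a finite group from connectivity together with the absence of a single configuration.

\begin{theorem}\label{main}
For every $t\ge3$ and $n$ there exists $c$ such that every $2c$-connected biased graph $(G,\B)$ has one of the following properties:
\begin{enumerate}
\item $(G,\B)$ contains a contrabalanced subdivision of $K_t$.
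\item There are a set $X$ of at most $c$ vertices and a group $\Gamma$ of order at most $t!$ such that $(G,\B)-X$ is $\Gamma$-labellable and contains a subdivision of $\Gamma K_n$.
\end{enumerate}
\end{theorem}

The paths of a contrabalanced $k$-theta must receive $k$ distinct labels. Hence the second outcome excludes a contrabalanced subdivision of $K_{c+t!+2}$, and the theorem is a characterisation up to the values of the constants. Our constants are large and we do not try to optimise them.

A \emph{minor} of a biased graph is obtained by deleting edges and vertices and contracting non-loop edges, with every remaining cycle inheriting its bias. Each class $\mathcal G_\Gamma$ is minor-closed. Our next result says that these classes account for the highly connected members of a much larger family of classes.

\begin{theorem}\label{classes}
For a minor-closed class $\mathcal C$ of biased graphs, the following are equivalent.
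\begin{enumerate}
\item Some contrabalanced biased graph is not in $\mathcal C$.
\item There are an integer $c$ and finitely many finite groups $\Gamma$, each with $\mathcal G_\Gamma\subseteq\mathcal C$, such that every $2c$-connected member of $\mathcal C$ belongs to one of these classes $\mathcal G_\Gamma$ after at most $c$ vertices are deleted.
\end{enumerate}
\end{theorem}

If the size of the largest contrabalanced $k$-theta cannot be reduced by deleting a few vertices, then no vertices need to be deleted and the order of the group is determined. For highly connected graphs this gives a version, for every $k$, of Zaslavsky's theorem on $\mathbb Z_2$.

\begin{theorem}\label{exact}
For every $k\ge2$ there exists $c$ with the following property. Let $(G,\B)$ be a $2c$-connected biased graph with no contrabalanced $(k+1)$-theta, and suppose that no set of at most $c$ vertices meets every contrabalanced $k$-theta. Then $G$ has a labelling $\phi$ by a group of order $k$ such that $\B$ and $\B_\phi$ differ only in Hamiltonian cycles.
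\end{theorem}

In Section \ref{sec:examples} we show that neither the set $X$ in Theorem \ref{main} nor the exception for Hamiltonian cycles in Theorem \ref{exact} can be avoided.

A biased graph has a \emph{frame matroid} $F(G,\B)$ and a \emph{lift matroid} $L(G,\B)$ \cite{Z2}. In both, the circuits include the balanced cycles, the contrabalanced thetas, and the pairs of unbalanced cycles with exactly one common vertex. The remaining circuits are the pairs of disjoint unbalanced cycles, to which a minimal connecting path is added in the frame matroid. We write $\mathcal F_\Gamma$ and $\mathcal L_\Gamma$ for the classes of frame and lift matroids of members of $\mathcal G_\Gamma$. The matroids $F(H,\emptyset)$ are the \emph{bicircular} matroids; they include every line $U_{2,k}$.

The classes $\mathcal F_\Gamma$ are basic ingredients in the description, announced by Geelen, Gerards and Whittle \cite{GGW}, of the highly connected matroids in a minor-closed class over a finite field. There the field supplies the group. Geelen \cite{Geelen} asked how much of that theory survives when representability is replaced by the exclusion of a uniform minor. For frame and lift matroids we show that the finite groups still appear.

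\begin{theorem}\label{matroids}
Let $\mathcal M$ be a minor-closed class of frame matroids that omits $F(H,\emptyset)$ for some graph $H$. There exists $c$ such that every vertically $c$-connected $M\in\mathcal M$ of rank greater than $c$ has a restriction of rank at least $r(M)-c$ in $\mathcal F_\Gamma$, for some finite group $\Gamma$ with $\mathcal F_\Gamma\subseteq\mathcal M$. The same holds for lift matroids, with $L(H,\emptyset)$ and $\mathcal L_\Gamma$.
\end{theorem}

For nontrivial finite $\Gamma$ we have $U_{2,|\Gamma|+2}\in\mathcal F_\Gamma$ and $U_{2,|\Gamma|+1}\in\mathcal L_\Gamma$. So if $\mathcal M$ omits $U_{2,k}$, where $k\ge4$, then $|\Gamma|\le k-3$ in the frame case and $|\Gamma|\le k-2$ in the lift case.

The closest earlier work is the structure theorem of Geelen and Gerards \cite{GG} for graphs labelled by a finite abelian group; see also \cite{MMW} for immersions and non-abelian groups. We borrow from \cite{GG} the plan of enlarging a labelled clique by disjoint paths until a few vertices meet all paths that could enlarge it further. Those papers begin with a labelling. Here the group and the labelling have to be constructed from the bias.

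\section{Finding the Group}

In this section we construct subdivisions of $\Gamma K_n$. We call a subgraph of $(G,\B)$ that is such a subdivision a \emph{$\Gamma$-clique of order $n$}. It has $n$ \emph{branch vertices}, joined by paths called \emph{segments}, and each directed segment carries a label in $\Gamma$. A cycle of a $\Gamma$-clique is balanced exactly when the labels of its segments have product $1$.

We use the following restatement of the definition of a biased graph throughout.

\begin{observation}\label{theta}
If one cycle of a theta is balanced, then the other two have the same bias.
\end{observation}

\begin{lemma}\label{greedy}
Let $U$ be a set of $t\ge3$ vertices of $(G,\B)$. Suppose that for each pair $\{u,v\}\subseteq U$ and each $1\le i\le t!$ there is a path $P^i_{uv}$ from $u$ to $v$ with no internal vertex in $U$. Suppose also that paths with different superscripts are internally disjoint, and that $P^i_{uv}\cup P^j_{uv}$ is an unbalanced cycle whenever $i\ne j$. Then $(G,\B)$ contains a contrabalanced subdivision of $K_t$.
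\end{lemma}

\begin{proof}
Choose one path for each pair in turn, using distinct superscripts. When we reach $\{u,v\}$, the earlier choices contain fewer than $3(t-2)!$ paths from $u$ to $v$. By Observation \ref{theta}, each of these forms a balanced cycle with at most one candidate whose superscript is unused. As $\binom t2+3(t-2)!\le t!$, some such candidate creates no balanced cycle.
\end{proof}

The next lemma supplies a clique for the trivial group. It also follows from the Ramsey theorem of Nelson and Park \cite{NP}.

\begin{lemma}\label{start}
For all $t\ge3$ and $n$ there exists $n'$ such that every subdivision of $K_{n'}$ in a biased graph contains a contrabalanced subdivision of $K_t$ or a balanced subdivision of $K_n$.
\end{lemma}

\begin{proof}
Suppress the subdividing vertices and order those that remain. Colour each quadruple $u<u'<w<w'$ by the bias of the cycle $uwu'w'$. Ramsey's theorem gives a large complete bipartite subgraph in which all $4$-cycles have the same bias. If they are unbalanced, apply Lemma \ref{greedy} to paths of length two. If they are balanced, then so is the whole bipartite subgraph, since every longer cycle has a chord. It contains a subdivision of $K_n$.
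\end{proof}

We now show how to enlarge the group.

\begin{lemma}\label{enlarge}
For all $t\ge3$ and $n\ge2$ there exists $k$ with the following property. Let $(G,\B)$ contain no contrabalanced subdivision of $K_t$, and let $K$ be a $\Gamma$-clique of order at least $5k$, where $|\Gamma|\le t!$. Suppose there are $k$ disjoint paths, each joining two branch vertices of $K$ and having no other vertex or edge in $K$, none of which forms a balanced cycle with a segment. Then $(G,\B)$ contains a $\Gamma'$-clique of order $n$ for some group $\Gamma'$ with $|\Gamma|<|\Gamma'|\le t!$.
\end{lemma}

\begin{proof}
Put $q=t!$, $\ell=(nq)^2$, $d=3q\ell$ and $k=qd$. Let $K_0$ be the balanced subgraph formed by the segments labelled $1$. For each $g\in\Gamma\setminus\{1\}$ choose $d$ directed segments labelled $g$, so that all chosen segments and the $k$ given paths are pairwise disjoint. Direct the given paths arbitrarily, and call all of these paths and chosen segments \emph{ears}. At least $k$ branch vertices lie on no ear; call them \emph{spare}.

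A \emph{string} is a sequence of distinct ears, each taken forwards or backwards. A cycle in the union of $K_0$ and the ears traverses a string. By Observation \ref{theta}, each path of $K_0$ joining consecutive ears may be replaced by the segment of $K_0$ with the same ends without changing the bias. So the bias depends only on the string, and we may speak of balanced strings. This notion is invariant under cyclic shifts and reversal, and the empty string is balanced.

For strings $u,v$ with no common ear, write $u\sim v$ if $uv^{-1}$ is balanced. Using segments of $K_0$, any string can be made into a path between two given spare vertices; for the empty string we pass through a further spare vertex. Disjoint strings give internally disjoint paths. Observation \ref{theta} and Lemma \ref{greedy} now give the following.
\begin{enumerate}
\item[(i)] If $u,v,w$ are pairwise disjoint strings with $u\sim v$ and $v\sim w$, then $u\sim w$.
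\item[(ii)] Among any $q$ pairwise disjoint strings, two are equivalent.
\end{enumerate}
In particular, some $d$ of the given paths are pairwise equivalent. Regard them as copies of a new letter $a$. For $g\ne1$, regard the chosen segments labelled $g$, which are also pairwise equivalent, as copies of the letter $g$.

Consider words in these letters and their formal inverses. A word of length at most $q\ell$ can be represented by a string, and given two representations there is a third that is disjoint from both. By (i) and cyclic invariance, replacing one ear by an unused copy preserves the bias. So the bias depends only on the word, and $\sim$ is defined on words. Again by (i), if $u\sim v$, then $xuy$ and $xvy$ have the same bias, provided that $x,y,u,v$ have total length at most $q\ell$. Since $ss^{-1}$ is balanced for every letter or inverse letter $s$, cancellation shows that $u\sim u$ for all words of length at most $\ell$.

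It follows that $\sim$ is an equivalence relation on the words of length at most $\ell$, and that $u\sim v$ implies $xuy\sim xvy$ within this range. By (ii) there are at most $q$ classes. A word of length at least $q$ therefore has two equivalent prefixes and can be shortened. So every class contains a word of length less than $q$. As $\ell\ge3q$, concatenation makes the classes into a group $\Gamma'$, and a word of length at most $\ell$ is balanced exactly when its product in $\Gamma'$ is $1$.

The empty word and the letters $g\ne1$ lie in distinct classes, because $K$ is a $\Gamma$-clique. If $a$ lay in one of these classes, then one of the given paths would form a balanced cycle with a path of $K$, and hence with the segment having the same ends and label. This is excluded, so $|\Gamma'|>|\Gamma|$.

Finally, choose $n$ spare vertices. For each pair of them and each element of $\Gamma'$, join the pair by a path through a string of length less than $q$ representing that element, using disjoint strings throughout. The total length of these strings is at most $\ell$, so the paths form a $\Gamma'$-clique.
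\end{proof}

\section{Paths and Tripods}

In this section we prove four lemmas about ordinary graphs. Throughout, $G$ is loopless and $R$ is a set of vertices, called \emph{roots}. An \emph{$R$-tree} is a tree with at least one edge whose leaves are exactly its vertices in $R$. It is an \emph{$R$-path} if it has two leaves and a \emph{tripod} if it has three. We write $T[x,y]$ for the path from $x$ to $y$ in a tree or directed cycle $T$.

For group-labelled graphs, exact versions of our first lemma are due to Chudnovsky et al.\ \cite{Apaths} and Pap \cite{Pap}. We need a version that does not assume a labelling.

\begin{lemma}\label{cover}
Let every $R$-path be called good or bad, so that no tripod contains exactly two good $R$-paths. If $\nu$ is the maximum number of disjoint bad $R$-paths, then some set of at most $13\nu$ vertices meets all bad $R$-paths.
\end{lemma}

\begin{proof}
Being equal or joined by a good path is an equivalence relation on the leaves of an $R$-tree. A \emph{comb} is an $R$-tree made up of a path, its \emph{spine}, and some paths from the spine to roots off the spine, its \emph{teeth}, subject to two conditions. The teeth are disjoint outside the spine; and the leaves form two equivalence classes, each of which is either a single end of the spine or the set of roots of three teeth. A bad $R$-path is a comb. Choose $\nu$ disjoint combs so that the set $Z$ of spine vertices is as small as possible.

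We claim that $Z$ meets every bad $R$-path. If not, choose a bad $R$-path $P$ in $G-Z$ with as few edges outside the teeth as possible. Suppose that $P$ meets a tooth whose root is not an end of $P$. Following this tooth from its root until it reaches $P$ gives a tripod. One of its other two $R$-paths is bad, and it has fewer edges outside the teeth, a contradiction. So $P$ meets at most two teeth. Every comb contains a bad $R$-path using neither of them, and we obtain $\nu+1$ disjoint bad $R$-paths. This proves the claim.

A set separating $R$ from $Z$ thus meets every bad $R$-path. By Menger's theorem, we may assume there is a family $\mathcal Q$ of $13\nu+1$ disjoint $R$--$Z$ paths. Keeping the spines fixed, choose the teeth to have as few edges outside $\mathcal Q$ as possible. At least $7\nu+1$ paths of $\mathcal Q$ start at roots belonging to no comb. Suppose that one of these first meets the combs at a vertex $y\notin Z$. Its part up to $y$, together with the part of the tooth from $y$ to its root, is an $R$-path avoiding $Z$, and so is good. Exchanging these two parts therefore gives a comb with the same spine and fewer edges outside $\mathcal Q$, a contradiction.

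Hence some spine receives eight paths of $\mathcal Q$ that are otherwise disjoint from all the combs. Attach them as new teeth, and delete an edge of the spine between the fourth and fifth points of attachment. By the definition of $\nu$, one of the two resulting trees contains no bad $R$-path, so all roots in it are equivalent. This tree contains an end of the spine, and hence an old leaf. Discard the class of that leaf in favour of the three new teeth on this side that are nearest the deleted edge. The other class lies entirely on the other side. Restoring the edge and pruning, we obtain a comb with a shorter spine, a contradiction.
\end{proof}

Let $\lambda$ assign elements of a group $\Gamma$ to directed $R$-paths, always with $\lambda(P^{-1})=\lambda(P)^{-1}$. We say that $\lambda$ is \emph{additive} on a tripod $T$ with leaves $a,b,c$ if
\[
\lambda(T[a,b])\,\lambda(T[b,c])=\lambda(T[a,c]).
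\]
This does not depend on the order of the leaves. Our second lemma, which is in the spirit of Tutte's homotopy theorem \cite{Tutte}, turns labels on paths into labels on edges.

\begin{lemma}\label{edges}
Suppose that every vertex outside $R$ has three paths to $R$ that share only their first vertex. If $\lambda$ is defined on all $R$-paths and is additive on all tripods, then $G$ has a $\Gamma$-labelling $\phi$ with $\phi(P)=\lambda(P)$ for every $R$-path $P$.
\end{lemma}

\begin{proof}
We use induction on $|V(G)\setminus R|$. If $R=V(G)$, put $\phi=\lambda$. Otherwise choose an edge $e$, directed from a root $r$ to a vertex $v\notin R$.

Let $C$ be a directed cycle whose only root is $r$. A \emph{tail} of $C$ is a path $L$ from a vertex $x\in V(C)\setminus\{r\}$ to a root other than $r$, with no internal vertex in $V(C)\cup R$. Put
\[
P_L=C[r,x]\,L,\qquad Q_L=C[x,r]^{-1}L,\qquad \rho(L)=\lambda(P_L)\lambda(Q_L)^{-1}.
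\]
We claim that $\rho(L)$ is independent of $L$. Call two tails \emph{compatible} if they end at different roots and either are disjoint or meet in exactly a common initial subpath. If $L$ and $L'$ are compatible, then $P_L\cup P_{L'}$ and $Q_L\cup Q_{L'}$ are tripods containing the same path $S$ from the root of $L$ to the root of $L'$. Thus $\lambda(P_{L'})=\lambda(P_L)\lambda(S)$ and $\lambda(Q_{L'})=\lambda(Q_L)\lambda(S)$, and so $\rho(L)=\rho(L')$.

The hypothesis, applied to a vertex of $C-r$, gives two tails $L_1,L_2$ that are disjoint outside $C$. They are compatible. If some tail has a different value, choose such a tail $L$ with as few edges outside $L_1\cup L_2$ as possible. We may assume that $L$ and $L_1$ end at different roots. As they are not compatible, they meet outside $C$. Let $y$ be the last vertex of $L_1$ that lies on $L$. Following $L$ to $y$ and then continuing along $L_1$ gives a tail compatible with $L$ that has fewer edges outside $L_1\cup L_2$. This contradiction proves the claim. Write $\rho(C)$ for the common value.

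Now define $\lambda'$ on $(R\cup\{v\})$-paths. On paths avoiding $v$, put $\lambda'=\lambda$. For a path $Q$ starting at $v$, put
\[
\lambda'(Q)=\begin{cases}
\lambda(eQ)&\text{if $Q$ does not end at $r$,}\\
1&\text{if $Q=e^{-1}$,}\\
\rho(eQ)&\text{otherwise,}
\end{cases}
\]
and extend by reversal. Then $\lambda'$ is additive on all tripods for the new root set. This is immediate for a tripod avoiding $v$. If $v$ is a leaf and $r$ is not, it follows by adding $e$. If both are leaves, it is the definition of $\rho$, with the third branch as the tail. By induction there is a labelling $\phi$ that agrees with $\lambda'$.

It remains to show that $\lambda(P)=\lambda'(P_1)\lambda'(P_2)$ when $P=P_1P_2$ is an $R$-path divided at $v$. If $r$ is not an end of $P$, this is additivity on $P\cup e$. Otherwise we may assume that $P_2$ ends at $r$. If $P_2=e^{-1}$, the equation is immediate. If not, then $P_1^{-1}$ is a tail of $eP_2$, and it gives $\lambda'(P_2)=\lambda'(P_1)^{-1}\lambda(P)$, as required.
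\end{proof}

At first we shall be able to define $\lambda$ only on paths that leave part of the graph untouched. A family of \emph{hubs} is a family of disjoint sets $N_1,\dots,N_m\subseteq V(G)\setminus R$, each inducing a connected subgraph and containing a neighbour of every root. A subgraph is \emph{thin} if it avoids some hub. An edge is \emph{inner} if, for some $i$, it has one end in $N_i$ and the other in $N_i\cup R$. The \emph{weight} of a subgraph is the number of its edges that are not inner. Considering the first edge on which a path leaves a hub gives the following.

\begin{observation}\label{weight}
Let $P$ be a path from a hub $N_i$ to a root, containing no other root. If the last edge of $P$ has no end in $N_i$, then $P$ has positive weight.
\end{observation}

\begin{lemma}\label{extend}
Suppose there are at least five roots and five hubs. If $\lambda$ is defined on the thin $R$-paths and is additive on the thin tripods, then it extends to all $R$-paths so as to be additive on all tripods.
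\end{lemma}

\begin{proof}
Let $T$ be an $R$-path or a tripod. Call a hub \emph{eligible} if it meets $T$ but contains no neighbour in $T$ of a leaf of $T$. A \emph{leg} of $T$ is a path that starts at a root outside $T$, has all its other vertices in one eligible hub, and meets $T$ exactly in its last vertex. Every eligible hub gives a leg from every root outside $T$.

We define $\lambda(P)$ by induction on the weight of $P$, so that
\begin{equation}\label{legs}
\text{$\lambda$ is additive on $P\cup L$ for every leg $L$ of $P$.}
\end{equation}
If $P$ is thin, then so is $P\cup L$, and \eqref{legs} holds. Suppose that $P$ runs from $a$ to $b$ and is not thin. Write $\lambda(xy)$ for the value on the path from $x$ to $y$ in the tree under consideration. For a leg $L$ with root $d$, put $\mu(L)=\lambda(ad)\lambda(db)$. Both factors are already defined, by Observation \ref{weight}.

Let $L,L'$ be legs in different hubs with different roots $d,d'$, and suppose that $L$ meets $P$ nearer to $a$. In $P\cup L\cup L'$, the path from $d$ to $b$ has $L'$ as a leg, and the path from $a$ to $d'$ has $L$ as a leg. Both paths are lighter than $P$, so \eqref{legs} gives
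\[
\mu(L)=\lambda(ad)\lambda(dd')\lambda(d'b)=\mu(L').
\]
There are at least three eligible hubs and three roots outside $P$, so any two legs can be compared in this way with a third. Thus $\mu$ is constant, and we define $\lambda(P)$ to be its value.

We now prove additivity on a tripod $T$ with leaves $a,b,c$ by induction on its weight. We may assume that $T$ is not thin. Then it has a leg, say from $d$ to the branch of $T$ that ends at $a$. By \eqref{legs}, $\lambda$ is additive on the tripods with leaves $a,b,d$ and $a,c,d$. The tripod with leaves $b,c,d$ is lighter than $T$, so $\lambda$ is additive there too. Hence
\[
\lambda(ab)\lambda(bc)=\lambda(ad)\lambda(db)\lambda(bd)\lambda(dc)=\lambda(ac).\qedhere
\]
\end{proof}

\begin{lemma}\label{link}
Let $Y$ be a set of vertices disjoint from the hubs, with $|R\setminus Y|>\ell$. If there are $\ell$ disjoint $Y$--$R$ paths, then there are $\ell$ such paths whose union meets at most $\ell$ hubs.
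\end{lemma}

\begin{proof}
Choose the paths with minimum total weight. If they meet more than $\ell$ hubs, then they meet a hub $N_i$ that contains no end of the last edge of any of them. Starting at an unused root outside $Y$, go through $N_i$ until one of the paths is first reached, and divert that path to the new root. This decreases the weight, by Observation \ref{weight}.
\end{proof}

\section{Constructing the Labelling}

In this section we use a $\Gamma$-clique to label the rest of a biased graph. A labelling $\phi$ is \emph{correct} on a cycle if the cycle lies in both or neither of $\B$ and $\B_\phi$. Applying Observation \ref{theta} to both biases gives the following.

\begin{observation}\label{correct}
If $\phi$ is correct on two cycles of a theta, and one of these two has label $1$, then $\phi$ is correct on the third.
\end{observation}

\noindent{\bf Construction:}
Let $K$ be a $\Gamma$-clique in a loopless biased graph $(G,\B)$, and write $\psi(Q)$ for the label of a path $Q$ of $K$ between branch vertices. Choose disjoint sets $R,B_1,\dots,B_m$ of branch vertices, each of size $p\ge3$. Let $N_i$ consist of all vertices outside $R$ on the segments that join $B_i$ to $B_i\cup R$. Then $N_1,\dots,N_m$ are hubs for the root set $R$.

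A \emph{route through $N_i$} is an $R$-path made of two segments that meet in $B_i$. By using different vertices of $B_i$, we can find up to $p$ internally disjoint routes through $N_i$ with prescribed ends and labels. A thin $R$-path $P$ is \emph{good} if it forms a balanced cycle with a route $Q$ through a hub that $P$ avoids, and \emph{bad} otherwise. When $P$ is good we put $\lambda(P)=\psi(Q)$, where $P$ and $Q$ start at the same root.

\begin{lemma}\label{good}
In this construction the following hold.
\begin{enumerate}
\item Let $P$ be good, as witnessed by $Q$, and let $Q'$ be a route with the same ends through any hub that $P$ avoids. Then $P\cup Q'$ is balanced if and only if $\psi(Q')=\psi(Q)$. In particular, $\lambda$ is well defined.
\item If two $R$-paths of a thin tripod are good, then so is the third, and $\lambda$ is additive on the tripod.
\end{enumerate}
\end{lemma}

\begin{proof}
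If $Q$ and $Q'$ are internally disjoint, the first statement is Observation \ref{theta} applied to $P\cup Q\cup Q'$. Otherwise they pass through the same vertex of some $B_i$, and we first replace $Q$ by a route with the same label through another vertex of $B_i$.

For the second statement, let $T$ have leaves $a,b,c$ and avoid $N_i$, and suppose that $T[a,b]$ and $T[b,c]$ are good with values $g$ and $h$. Choose internally disjoint routes $Q_{ab},Q_{bc},Q_{ac}$ through $N_i$ with the indicated ends and with labels $g,h,gh$. The balanced cycles $T[a,b]\cup Q_{ab}$ and $T[b,c]\cup Q_{bc}$ form a theta, so $T[a,c]\cup Q_{ab}\cup Q_{bc}$ is balanced. The cycle $Q_{ab}\cup Q_{bc}\cup Q_{ac}$ of $K$ is also balanced, and therefore so is $T[a,c]\cup Q_{ac}$.
\end{proof}

\begin{lemma}\label{label}
In this construction, suppose that $m\ge5$. Let $X$ be a set of vertices disjoint from the hubs, such that $X$ meets every bad thin $R$-path, $|R\setminus X|\ge5$, and $G-X$ is $3$-connected. Then $G-X$ has a $\Gamma$-labelling that is correct on every cycle avoiding at least four hubs.
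\end{lemma}

\begin{proof}
Work in $G-X$ with root set $R\setminus X$. All thin paths between roots that have no internal root are good. By Lemmas \ref{good}, \ref{extend} and \ref{edges}, there is a labelling $\phi$ that agrees with $\lambda$ on them. A route $Q$ is such a path, and comparing it with a route through another hub shows that $\phi(Q)=\psi(Q)$.

First let $C$ be a cycle that contains at least two roots and avoids a hub $N_i$. The roots divide $C$ into at most $p$ good paths. Replace these, one at a time, by internally disjoint routes through $N_i$ with the same labels. No step changes the bias or the label of the cycle, and we finish with a cycle of $K$. So $\phi$ is correct on $C$.

Now let $C$ contain at most one root and avoid four hubs. By Lemma \ref{link}, applied to these four hubs, there are two disjoint paths from $C$ to roots $a,b$ that avoid two of them, say $N_1$ and $N_2$. Together with the two arcs of $C$, they give two paths $P,P'$ from $a$ to $b$. Let $Q$ be a route from $a$ to $b$ through $N_1$ with $\phi(Q)=\phi(P)$. The cycles $P\cup Q$ and $P'\cup Q$ each contain two roots and avoid $N_2$, so $\phi$ is correct on them. The first has label $1$, so $\phi$ is correct on $C$ by Observation \ref{correct}.
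\end{proof}

\section{Long Cycles}

Lemma \ref{label} says nothing about a cycle that passes through all the hubs. In this section we show that, in a highly connected graph, an error on any non-Hamiltonian cycle can be moved to a cycle that avoids several hubs. The basic move is the following.

\begin{lemma}\label{split}
Let $\phi$ be a labelling by a group of order less than $b$, let $D$ be a cycle on which $\phi$ is incorrect, and let $s\ge1$. Let $Y$ be a tree with at least $(s+1)b$ leaves that meets $D$ exactly in its leaves. Then $\phi$ is incorrect on some cycle obtained from $D$ by replacing an arc, with at least $s$ leaves of $Y$ in its interior, by the path of $Y$ between the ends of that arc.
\end{lemma}

\begin{proof}
Direct $D$, and choose leaves $x_1,\dots,x_b$ in this order on $D$ with at least $s$ other leaves between any two that are cyclically consecutive. Fix $y\in V(Y)$. Two of the elements $\phi(D[x_1,x_i])\phi(Y[x_i,y])$ are equal, say those with indices $i<j$. Then $D[x_i,x_j]\cup Y[x_i,x_j]$ has label $1$. By Observation \ref{correct}, $\phi$ is incorrect on one of the two cycles of $D\cup Y[x_i,x_j]$ other than $D$.
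\end{proof}

We also need two classical results. The second follows from the theorem of Jung \cite{Jung} and Larman and Mani \cite{LM} that sufficiently connected graphs are $k$-linked, by linking distinct neighbours of the prescribed vertices.

\begin{theorem}[Mader \cite{Mader}]\label{mader}
Every simple graph of average degree at least $4k$ has a $k$-connected subgraph.
\end{theorem}

\begin{theorem}\label{linked}
For every $\ell$ there exists $k\ge\ell$ such that any $\ell$ vertices of a $k$-connected graph are the branch vertices of a subdivision of $K_\ell$.
\end{theorem}

\begin{lemma}\label{long}
For every $b\ge2$ there exists $c$ with the following property. Let $(G,\B)$ be a $c$-connected biased graph with more than $12b$ roots and with $69b$ hubs. Let $\phi$ be a labelling by a group of order less than $b$ that is correct on every cycle avoiding at least four hubs. Then $\phi$ is correct on every non-Hamiltonian cycle.
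\end{lemma}

\begin{proof}
We may assume that the root set $R$ has size $12b+1$. Suppose the lemma fails, and let $C$ be a shortest non-Hamiltonian cycle on which $\phi$ is incorrect. No vertex outside $C$ has $3b$ neighbours on $C$, for otherwise Lemma \ref{split}, applied to a star with $s=2$, would give a shorter such cycle. So $G-V(C)-R$ is nonempty and its underlying simple graph has minimum degree at least $c-15b$.

Divide the hubs into three families of $23b$. Every edge avoids at least one family, so some family can be deleted from this simple graph while keeping a third of its edges. From now on we consider only the hubs in that family. For large $c$, Theorem \ref{mader} gives a subgraph $H$, disjoint from $C$, $R$ and these hubs, that is sufficiently connected for Theorem \ref{linked} with $\ell=12b$. By Menger's theorem and Lemma \ref{link}, there are $12b$ disjoint $V(H)$--$R$ paths meeting at most $12b$ hubs. Discard the hubs they meet, leaving at least $11b$. Let $A$ be the set of ends of these paths in $H$, and write $F_a$ for the path starting at $a\in A$. Let $J$ be a subdivided complete graph in $H$ whose set of branch vertices is $A$.

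Let $G_0$ be the union of $J$, the paths $F_a$, and the inner edges for the remaining hubs. The \emph{cost} of a subgraph of $G_0\cup C$ is the number of its edges outside $G_0$ plus the number of its vertices in $A\cup R$. Choose a cycle $D$ of $G_0\cup C$, of minimum cost, such that $\phi$ is incorrect on $D$ and $D$ misses a vertex $a_0$ of $A$. This is possible because $C$ is a candidate.

The internal vertices of the segments of $J$ have degree two in $G_0\cup C$. Hence a segment with an end outside $D$ is internally disjoint from $D$. Also, the paths $F_a$ and the remaining hubs are pairwise disjoint, and any path in $G_0\cup C$ joining two of them has positive cost. So a path that meets eight of them has cost at least four.

First, $D$ contains fewer than $3b$ vertices of $A$. Otherwise, apply Lemma \ref{split} with $s=2$ to the tree formed by the segments from $a_0$ to these vertices. The new cycle loses at least two vertices of $A$ and gains only $a_0$, which contradicts the choice of $D$. So the set $A'=A\setminus V(D)$ has more than $9b$ members.

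Second, $D$ misses a root. Otherwise it meets every $F_a$. Form a tree by going from $a_0$ along a segment to each other $a\in A'$, and then along $F_a$ until $D$ is first reached. Apply Lemma \ref{split} with $s=8$. The interior of the arc that is removed has cost at least four. The path that replaces it lies in $G_0$ and has at most three internal vertices in $A\cup R$. The new cycle is therefore cheaper than $D$, and it still misses a vertex of $A$, a contradiction.

Finally, let $r$ be a root outside $D$. For each remaining hub that meets $D$, go from $r$ through that hub until $D$ is first reached. If there are at least $9b$ such hubs, apply Lemma \ref{split} with $s=8$ to the resulting tree. This removes cost at least four and adds cost one, and the new cycle misses $a_0$, again a contradiction. So $D$ avoids more than $11b-9b\ge4$ hubs. But then $\phi$ is correct on $D$.
\end{proof}

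\section{Structure - Biased Graphs}

In this section we combine our lemmas to prove Theorems \ref{main}, \ref{classes} and \ref{exact}.

\begin{proof}[Proof of Theorem \ref{main}:]
We may assume that $n\ge2$. Put $q=t!$, $m=69(q+1)$ and $n_{q+1}=n$. For $j=q,q-1,\dots,1$, let $k_j$ be given by Lemma \ref{enlarge} for $t$ and $n_{j+1}$, and put
\[
f_j=13k_j,\qquad p_j=m(f_j+1),\qquad n_j=n_{j+1}+p_j\bigl(1+m(2f_j+1)\bigr).
\]
Choose $c$ to be at least every $p_j$ and at least the constant of Lemma \ref{long} for $b=q+1$. By Theorem \ref{linked} and Lemma \ref{start}, we may also ensure that every $2c$-connected biased graph contains a contrabalanced subdivision of $K_t$ or a balanced subdivision of $K_{n_1}$.

Suppose that the first outcome fails for $(G,\B)$. Choose the largest $j\le q$ for which there are a group $\Gamma$ of order $j$ and a $\Gamma$-clique $K$ of order $n_j$. The trivial group shows that $j$ exists. Apply the construction of Section 4 to $K$, with $p=p_j$ and with $m(2f_j+1)$ hubs.

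We claim that no $G-N_i$ contains $k_j$ disjoint bad $R$-paths. If it does, extend each of them at both ends along segments to $B_i$, using $2k_j$ distinct vertices of $B_i$. The extended paths are disjoint, and they meet the $\Gamma$-clique on $B_i$, which has order at least $5k_j$, only at their ends. Suppose that one of them forms a balanced cycle with a segment of this clique. Then the original $R$-path forms a balanced cycle with a path of three segments. By Observation \ref{theta}, it does so with a route of the same label through a third vertex of $B_i$, contrary to its being bad. So Lemma \ref{enlarge} applies, and gives a $\Gamma'$-clique of order $n_{j+1}$ with $j<|\Gamma'|\le q$. This contradicts the choice of $j$ and proves the claim.

By Lemmas \ref{good} and \ref{cover}, for each $i$ there is a set $X_i\subseteq V(G)\setminus N_i$ of at most $f_j$ vertices that meets every bad $R$-path in $G-N_i$. Form a digraph on the hubs, with an arc from $N_i$ to each hub that $X_i$ meets. All outdegrees are at most $f_j$, so the underlying graph is $(2f_j+1)$-colourable and has an independent set of size $m$. Keep only these $m$ hubs, and let $X'$ be the union of their sets $X_i$. Then $X'$ avoids the hubs, meets every bad thin $R$-path, and has at most $mf_j<c$ vertices. In particular, $|R\setminus X'|\ge m$ and $G-X'$ is $c$-connected.

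By Lemmas \ref{label} and \ref{long}, $G-X'$ has a $\Gamma$-labelling that is correct on all of its non-Hamiltonian cycles. Add one more vertex to $X'$ to obtain $X$. Then $(G,\B)-X$ is $\Gamma$-labellable and $|X|\le p_j\le c$. Discarding at most one branch vertex of $K$ for each vertex of $X$ leaves a $\Gamma$-clique of order at least $n$ in $G-X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}:]
Suppose that (1) holds. Every contrabalanced biased graph is a minor of a large contrabalanced complete graph, so there is a $t\ge3$ such that no member of $\mathcal C$ contains a contrabalanced subdivision of $K_t$. Similarly, by subdividing edges we see that, for finite $\Gamma$, every member of $\mathcal G_\Gamma$ is a minor of $\Gamma K_n$ for large $n$. There are finitely many groups of order at most $t!$, so we may choose $n$ such that, for each of them, $\Gamma K_n\in\mathcal C$ implies $\mathcal G_\Gamma\subseteq\mathcal C$. Now (2) follows from Theorem \ref{main}.

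Conversely, deleting $c$ vertices from $(K_t,\emptyset)$ leaves a contrabalanced $(t-c-1)$-theta. For large $t$ this cannot be labelled by any group on a given finite list of finite groups. So (2) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}:]
Put $m=69(k+1)$. Let $c$ be the larger of the constant of Theorem \ref{main} for $t=k+2$ and $n=m(m+1)$, and the constant of Lemma \ref{long} for $b=k+1$. Since $K_{k+2}$ contains a $(k+1)$-theta, the second outcome of Theorem \ref{main} holds, say for $X$ and $\Gamma$. There is a contrabalanced $k$-theta in $G-X$, so $|\Gamma|\ge k$. The segments between two branch vertices of a $\Gamma$-clique form a contrabalanced $|\Gamma|$-theta, so $|\Gamma|=k$.

Apply the construction of Section 4 in $G$, with $p=m$ and with $m$ hubs. Let $P$ be a thin $R$-path. Choose $k$ internally disjoint routes with the same ends as $P$, one of each label, through a hub that $P$ avoids. Together with $P$ they form a $(k+1)$-theta, which must contain a balanced cycle, and this cycle must contain $P$. So every thin $R$-path is good. The result follows from Lemma \ref{label}, with no vertices deleted, and Lemma \ref{long}.
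\end{proof}

\section{Structure - Matroids}

In this section we transfer Theorem \ref{classes} to matroids. A matroid $M$ is \emph{vertically $c$-connected} if $E(M)$ has no partition into two non-spanning sets $E_1,E_2$ with $r(E_1)+r(E_2)-r(M)<c-1$.

\begin{proof}[Proof of Theorem \ref{matroids}:]
Let $\mathcal C$ be the class of biased graphs whose frame (resp.\ lift) matroids lie in $\mathcal M$. Deleting edges and contracting non-loop edges agree with the matroid operations \cite{Z2}, so $\mathcal C$ is minor-closed, and it omits $(H,\emptyset)$. Let $c_0$ be given by Theorem \ref{classes}, and put $c=2c_0+2$.

Let $M$ be as in the theorem, represented by $(G,\B)$. We may take $G$ to be connected. In the lift case we can identify one vertex from each component. In the frame case only one component has positive rank, and the balanced loops in the others can be moved to it. Now $|V(G)|-1\le r(M)\le|V(G)|$, and every edge set has rank at most the number of vertices it meets.

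Suppose that a set $S$ of fewer than $2c_0$ vertices disconnects $G$. Then there is a partition $(E_1,E_2)$ of $E(G)$ in which the two parts share only vertices of $S$ and each part misses a vertex. No circuit has a vertex of degree one, so neither part spans a non-loop edge at a vertex that it misses. But $r(E_1)+r(E_2)-r(M)\le|S|+1<c-1$, a contradiction. So $G$ is $2c_0$-connected once its loops are deleted.

Theorem \ref{classes} now gives a finite group $\Gamma$ with $\mathcal G_\Gamma\subseteq\mathcal C$, and a set $X$ of at most $c_0$ vertices, such that $(G,\B)-X$ is $\Gamma$-labellable apart from its loops. As $G-X$ is connected, its edge set has rank at least $r(M)-c_0-1$. If $\Gamma$ is nontrivial, the labelling extends to the loops. If $\Gamma$ is trivial, then $\mathcal F_\Gamma=\mathcal L_\Gamma$ is the class of graphic matroids, and $M|E(G-X)$ is graphic: the unbalanced loops behave as edges to one new vertex in the frame case, and form a separate parallel class in the lift case.
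\end{proof}

\section{Examples}\label{sec:examples}

In this section we show that the exceptions in our theorems are needed. We begin with the set $X$ in Theorem \ref{main}.

\begin{observation}
For every $s$ there exists $t$ such that there are arbitrarily highly connected biased graphs that contain no contrabalanced subdivision of $K_t$ and have no group labelling after any $s-1$ vertices are deleted.
\end{observation}

\begin{proof}
Take $s$ disjoint copies of a loopless biased graph with no group labelling \cite{DFP}, say on $h$ vertices. Join all their vertices to all vertices of a large balanced complete graph, and declare every new cycle to be unbalanced. Two balanced cycles in a theta share an edge and so lie in the same part; hence this is a biased graph. Deleting $sh$ vertices makes it balanced, so we may take $t=sh+3$. Deleting $s-1$ vertices leaves one of the copies intact.
\end{proof}

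\begin{observation}
For every $k\ge3$ and $c$, some biased graph satisfies the hypotheses of Theorem \ref{exact} but has no group labelling.
\end{observation}

\begin{proof}
Let $C=v_0v_1\cdots v_{n-1}v_0$ be a Hamiltonian cycle of $K_n$, and let $\Gamma$ have order $k$. Define $\phi$ to be $1$ on $C$, and choose the other labels independently and uniformly from $\Gamma\setminus\{1\}$. Every element of $\Gamma$ is a product of two non-identity elements. So for large $n$ we may assume that every two vertices are joined by at least $c+4$ paths of length two with each label.

A theta containing $C$ consists of $C$ and a chord, and its other two cycles are unbalanced. Hence $\B=\B_\phi\setminus\{C\}$ defines a biased graph. It has a contrabalanced $k$-theta avoiding any $c$ vertices. It has no contrabalanced $(k+1)$-theta, since $C$ lies in no $4$-theta.

Suppose that $\B=\B_\psi$ for some labelling $\psi$. For $1\le i\le n-1$, choose a path $Q_i$ of length two from $v_0$ to $v_i$ with $\phi(Q_i)=1$, so that each $Q_i\cup v_iv_{i+1}\cup Q_{i+1}$ is a $5$-cycle. These $5$-cycles and the triangles $Q_1\cup v_0v_1$ and $Q_{n-1}\cup v_{n-1}v_0$ are balanced. By induction $\psi(C[v_0,v_i])=\psi(Q_i)$ for all $i$, and so $\psi(C)=1$, a contradiction.
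\end{proof}

Finally, group labellings are rare when nothing is excluded, even if infinite groups are allowed. Nelson and van der Pol \cite{NvdP} proved this for abelian groups and conjectured it in general.

\begin{proposition}\label{count}
For $n\ge4$ there are at least $2^{(n-1)!/2}$ biased graphs on $K_n$, and at most $2^{n^{n/2+4}}$ of them have a group labelling.
\end{proposition}

\begin{proof}
As noted in \cite{NvdP}, every set of Hamiltonian cycles defines a biased graph, because no theta in $K_n$ contains two of them. For the upper bound, every cycle is the union of two paths with the same ends and at most $\lceil n/2\rceil$ edges each. So $\B_\phi$ is determined by the partition of the directed paths of at most this length according to their labels. There are at most $p=n^{n/2+2}$ such paths, and hence at most $p^p\le2^{n^{n/2+4}}$ partitions.
\end{proof}

\end{document}
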